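\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\p{\partial}
\def\eps{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Os}{\mathcal O_\star}
\renewcommand*{\bar}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of Stable Cusp Formation in Gas Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neal, Rickard, Shkoller, and Vicol proved that $C^{0,\nu}$ cusps form stably in the 1D nonisentropic compressible Euler equations, for each $\nu\in[\frac12,1)$. We give a short proof of their theorem that involves no energy estimates and no second-order estimates. When both acoustic labels are used as coordinates, the first derivatives of the solution satisfy two $2\times2$ systems of ordinary differential equations, each of which supplies the regularity that the other needs. The proof also enlarges the set of admissible data to a full ball in $C^{1,\frac{1-\nu}{\nu}}$.
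\end{abstract}

\maketitle

\section{Introduction}

A compressive sound wave in an ideal gas steepens until its gradient becomes infinite. At that moment the solution is still continuous, and it has a cusp, called the \emph{pre-shock}, from which the shock wave will emerge. For generic smooth data the cusp has H\"older exponent $\frac13$. Neal, Rickard, Shkoller, and Vicol~\cite{NRSV} discovered that data of limited regularity can produce a cusp of any exponent $\nu\in[\frac12,1)$, and that these cusps survive perturbation of the data. The purpose of this paper is to derive their theorem from Gr\"onwall's inequality along characteristics.

\subsection{The Euler equations}

Consider an ideal gas with velocity $u$, density $\rho>0$, specific entropy $S$, and pressure $\frac1\gamma\rho^\gamma e^S$, where $\gamma>1$. Put $\alpha=\frac{\gamma-1}2$ and $\sigma=\frac1\alpha e^{S/2}\rho^\alpha$, so that the speed of sound is $c=\alpha\sigma$. For $C^1$ solutions on $\TT=\RR/2\pi\mathbb Z$, the conservation of mass, momentum, and energy is equivalent to
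\begin{equation}\label{eq:euler}
\begin{aligned}
\p_tu+u\p_yu+\alpha\sigma\p_y\sigma&=\tfrac{\alpha}{2\gamma}\sigma^2\p_yS,\\
\p_t\sigma+u\p_y\sigma+\alpha\sigma\p_yu&=0,\\
\p_tS+u\p_yS&=0.
\end{aligned}
\end{equation}

\begin{theorem}[\bf Main Result, abbreviated]\label{thm:short}
Let $\gamma>1$, $\beta\ge1$, and $\nu=\frac{\beta}{\beta+1}$. For each small $\eps>0$ there is a ball of radius $\eps$ in $C^{1,\frac1\beta}(\TT)^3$ such that the solution of \eqref{eq:euler} with data in this ball first becomes singular at a time $T_*=\frac2{1+\alpha}+\OO(\eps)$, and at a single point $y_*$. For $f=u$ and for $f=\sigma$,
\[
f(y,T_*)=f(y_*,T_*)-\bigl(\tfrac12\nu^{-\nu}+\OO(\eps)\bigr)\sgn(y-y_*)|y-y_*|^\nu+\bigl(\tfrac12+\OO(\eps)\bigr)(y-y_*)
\]
when $|y-y_*|<\nu+\OO(\eps)$, while
\[
S(y,T_*)=S(y_*,T_*)+\p_yS(y_*,T_*)(y-y_*)+\OO\bigl(\eps|y-y_*|^{\frac{\beta+2}{\beta+1}}\bigr).
\]
\end{theorem}

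The full statement is Theorem~\ref{thm:main}. It contains the main theorem of~\cite{NRSV}, as we explain in \S~\ref{sec:statement}.

\subsection{Prior results}

Finite-time breakdown for hyperbolic systems was established by Lax~\cite{Lax} and John~\cite{John}. The $C^{\frac13}$ pre-shock was constructed by Lebaud~\cite{Lebaud} for the $p$-system, and has since been obtained in many settings; see~\cite{BDSV} and its references. Smooth data can also produce the unstable exponents $\frac15,\frac17,\dots$~\cite{BI,NSV}. Anderson, Chaturvedi, and Graham~\cite{ACG} treat smooth perturbations of simple waves for general systems.

For $\nu\ge\frac12$ the only earlier proof known to us is that of~\cite{NRSV}. After bounding first derivatives, it differentiates the equations again along the fast characteristic and proves a weighted $L^p$ energy estimate with constants uniform in $p$. This is followed by a limit $p\to\infty$, a bootstrap in H\"older norms, and a mollification of the data that justifies the computation. Higher-order versions of the energy estimate are used in~\cite{NSV}.

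The tools we use instead are classical. Coordinates built from both acoustic families go back to Riemann; see~\cite{CF}. Bressan and Zheng~\cite{BZ} used such coordinates to make a quasilinear wave equation semilinear. The work closest to ours in method is that of Chen, Hu, and Shen~\cite{CHS}, who do this for the \emph{isentropic} Euler equations and describe the $C^{\frac13}$ cusps arising from generic $C^3$ data. The factorization $\sigma=bh$ in \S~\ref{sec:identities} appears in Chen, Young, and Zhang~\cite{CYZ}, and our weight $h^{\kappa/2}$ is Lax's integrating factor~\cite{Lax}. The variables $q^w,q^z$ and their weight $b^{-1/2}$ are taken from~\cite{BDSV,NRSV}. The model in \S~\ref{sec:burgers} and the passage from Lagrangian estimates to the profile in \S~\ref{sec:proof} follow~\cite{NRSV}. We use no lemma from these papers: the only result we quote is local well-posedness.

\subsection{New ideas}

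The simplification comes from three observations.
\begin{itemize}
\item[1.] In the acoustic coordinates $(r,s)$, the \emph{nonisentropic} equations consist of two copies of the system $f_r=a^2g_r$, $f_s=-a^2g_s$. One lemma, valid for $C^1$ solutions, therefore gives all the differentiated equations. They form a pair of ODEs in $s$ for the fast wave and a pair of ODEs in $r$ for the slow wave, and each pair is linear in its own unknowns.
\item[2.] To compare two slow characteristics, one needs regularity of the fast unknowns only in the variable $s$. This is the direction in which they solve an ODE, so they are Lipschitz in $s$ as soon as all four unknowns are bounded. The H\"older estimate for the slow wave then takes one application of Gr\"onwall's inequality. It replaces the energy method.
\item[3.] With the slow wave controlled, the fast pair is a linear ODE with H\"older coefficients. No H\"older norm is ever bootstrapped, so none has to be known finite in advance, and the data need not be regularized.
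\end{itemize}

\subsection{Riemann variables}

In terms of $w=u+\sigma$, $z=u-\sigma$, and $k=S$, the system \eqref{eq:euler} reads
\begin{equation}\label{eq:RV}
D_3w=\tfrac{\alpha}{2\gamma}\sigma^2\p_yk,\qquad
D_1z=\tfrac{\alpha}{2\gamma}\sigma^2\p_yk,\qquad
D_2k=0,
\end{equation}
where $D_j=\p_t+\lambda_j\p_y$ and
\[
\lambda_1=u-c,\qquad\lambda_2=u,\qquad\lambda_3=u+c=\tfrac{1+\alpha}2w+\tfrac{1-\alpha}2z.
\]
We denote the flow of $\lambda_3$ by $\eta(x,t)$ and the flow of $\lambda_1$ by $\psi(x,t)$. Both equal $x$ at $t=0$. We write $f\circ\eta$ for $f(\eta(x,t),t)$, and we set
\[
W=w\circ\eta,\qquad\Lambda=\tfrac{1+\alpha}2,\qquad\theta=\tfrac1\beta,\qquad\nu=\tfrac1{1+\theta}=\tfrac{\beta}{\beta+1}.
\]

\section{Motivation: Burgers' equation}\label{sec:burgers}

If $z\equiv k\equiv0$, then \eqref{eq:RV} reduces to $\p_tw+\Lambda w\p_yw=0$. In this case $W=w_0$ and $\eta=x+\Lambda tw_0$, so
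\begin{equation}\label{eq:model}
W_x=w_0',\qquad\eta_{xt}=\Lambda w_0'.
\end{equation}
Take $w_0=1-x+\nu x|x|^\theta$ for $|x|\le1$, so that $w_0'=-1+|x|^\theta$. The Jacobian $\eta_x$ first vanishes at $x=0$, $t=1/\Lambda$. At this time $y=\eta=1+\nu x|x|^\theta$, and solving for $x$ gives
\[
w=1-\nu^{-\nu}\sgn(y-1)|y-1|^\nu+(y-1).
\]
A perturbation that is small in $C^{0,\theta}$ cannot move the minimum of $-1+|x|^\theta$ away from the origin. Our task is thus to show that \eqref{eq:model} holds for the full system, up to errors that are small in $C^{0,\theta}$.

\section{The result}

\subsection{Local well-posedness}\label{sec:LWP}

The system \eqref{eq:RV} is strictly hyperbolic where $\sigma>0$. We use the following classical theorem; see~\cite{Douglis,HW} and~\cite[\S~7.8]{Dafermos}.

\smallskip
\noindent\emph{For data in $C^1(\TT)$ with $\sigma_0>0$, there is a unique $C^1$ solution with $\sigma>0$ on a maximal time interval $[0,T_*)$. If $T_*<\infty$, then $w$, $z$, $k$, $\sigma^{-1}$, $\p_yw$, $\p_yz$, $\p_yk$ are not all bounded on $\TT\times[0,T_*)$.}
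\smallskip

Solutions in $H^s$, $s>\frac32$, are $C^1$ and obey the same continuation criterion (see~\cite{Majda} and~\cite[\S~3.1]{NRSV}). So for $H^s$ data, $T_*$ is also the maximal time of existence in $H^s$.

\subsection{Assumptions on the initial data}\label{sec:data}

Let $\beta\ge1$, and let $\bar w_0\in C^1(\TT)$ be any function with
\begin{equation}\label{eq:wbar}
\bar w_0(x)=-x+\nu x|x|^\theta\quad\text{for }|x|\le1,
\qquad
0\le\bar w_0'(x)\le1\quad\text{for }1\le|x|\le\pi.
\end{equation}
This function decreases on $[-1,1]$ and is nondecreasing on $[1,2\pi-1]$. Hence $|\bar w_0|\le|\bar w_0(\pm1)|=\frac1{\beta+1}\le\frac12$. We assume that
\begin{equation}\label{eq:data}
\|w_0-(1+\bar w_0)\|_{C^{1,\theta}}<\eps,\qquad
\|z_0\|_{C^{1,\theta}}<\eps,\qquad
\Bigl\|k_0-\fint_\TT k_0\Bigr\|_{C^{1,\theta}}<\eps.
\end{equation}

\subsection{Notation}

Functions on $\TT$ are regarded as periodic functions on $\RR$, and a subscript $0$ indicates the value at $t=0$. The symbols $\lesssim$, $\sim$, and $\OO(\cdot)$ hide constants that depend only on $\alpha$, and $\eps$ is always small in terms of $\alpha$. In particular, nothing depends on $\beta$ or on $\bar w_0$. H\"older norms refer to the space variable. We note that products, and compositions with Lipschitz maps, obey the usual $C^{0,\theta}$ bounds uniformly in $\theta\in(0,1]$. Likewise, a bounded Lipschitz function is bounded in $C^{0,\theta}$ uniformly in $\theta$.

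\subsection{Statement of the theorem}\label{sec:statement}

\begin{theorem}[\bf Main Result]\label{thm:main}
For every $\alpha>0$ there is $\eps_0>0$ with the following property. Let $\beta\ge1$ and $0<\eps\le\eps_0$, and let the data satisfy \eqref{eq:wbar} and \eqref{eq:data}. Then the solution of \eqref{eq:RV} behaves as follows.
\begin{itemize}
\item[(i)] Its maximal time of existence is $T_*=\frac2{1+\alpha}+\OO(\eps)$, and $\min_y\p_yw(y,t)\to-\infty$ as $t\to T_*$. The solution extends continuously to $\TT\times[0,T_*]$, and $w\sim1$ there.
\item[(ii)] The function $w(\cdot,T_*)$ is $C^1$ except at exactly one point $y_*\in\TT$, and $y_*=1+\OO(\eps)$. For $|y-y_*|<\frac\beta{\beta+1}+\OO(\eps)$ we have
\begin{equation}\label{eq:profile}
\begin{aligned}
w(y,T_*)=w(y_*,T_*)&-\Bigl(\bigl(1+\tfrac1\beta\bigr)^{\frac\beta{\beta+1}}+\OO(\eps)\Bigr)\sgn(y-y_*)|y-y_*|^{\frac\beta{\beta+1}}\\
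&+\bigl(1+\OO(\eps)\bigr)(y-y_*).
\end{aligned}
\end{equation}
\item[(iii)] For every $t\in[0,T_*]$,
\[
\|z(\cdot,t)\|_{C^{1,\frac1{\beta+1}}}+\Bigl\|k(\cdot,t)-\fint_\TT k_0\Bigr\|_{C^{1,\frac1{\beta+1}}}\lesssim\eps.
\]
\end{itemize}
\end{theorem}

In~\cite[Theorem 3.1]{NRSV} the functions $z_0$ and $k_0-\fint k_0$ are assumed to be small in $W^{2,p}$, where $p=\frac\beta{\beta-1}$, and $w_0$ is also assumed to lie in $W^{2,q}$ for some $q>1$. H\"older's inequality gives $[f']_{C^{0,\theta}}\le\|f''\|_{L^p}$, so $W^{2,p}(\TT)$ embeds in $C^{1,\theta}(\TT)$ with a constant independent of $p$. That theorem is therefore a special case of Theorem~\ref{thm:main}.\footnote{We refer to the arXiv version of~\cite{NRSV}. The bounds stated there for $k$ must be read as bounds for $k-\fint k_0$, since the mean of $k_0$ is unrestricted. The abbreviated theorem there is printed without the factors $\frac12$ of Theorem~\ref{thm:short}, which come from $u=\frac12(w+z)$ and $\sigma=\frac12(w-z)$.}

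Only derivatives of $k$ occur in \eqref{eq:RV}, so from now on we subtract a constant and assume that $\fint k_0=0$.

\subsection{Outline of the proof}

In \S~\ref{sec:identities} we derive the two ODE systems, and in \S~\ref{sec:initial} we bound their solutions. The H\"older estimate for the slow wave is proved in \S~\ref{sec:holder}. It leads in \S~\ref{sec:fast} to the perturbed form of \eqref{eq:model}, from which the theorem is read off in \S~\ref{sec:proof}.

\section{Key identities}\label{sec:identities}

The identities in this section hold for any periodic $C^1$ solution with $\sigma>0$. Define
\[
b=e^{k/(2\gamma)},\qquad h=\sigma/b,\qquad\kappa=1+\tfrac1\alpha.
\]
Then \eqref{eq:euler} becomes
\begin{equation}\label{eq:uh}
D_2u+cb\,\p_yh=0,\qquad bD_2h+c\,\p_yu=0,\qquad D_2b=0.
\end{equation}
Introduce the differentiated Riemann variables
\begin{equation}\label{eq:q}
q^w=\p_yw-\tfrac1{2\gamma}\sigma\p_yk=\p_yu+b\,\p_yh,\qquad
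q^z=\p_yz+\tfrac1{2\gamma}\sigma\p_yk=\p_yu-b\,\p_yh.
\end{equation}
Since $D_1=D_2-c\p_y$ and $D_3=D_2+c\p_y$, we obtain from \eqref{eq:uh} that
\begin{equation}\label{eq:char1}
D_1u=bD_1h=-cq^w,\qquad D_3u=-bD_3h=cq^z.
\end{equation}

By \eqref{eq:uh}, the function $\varrho=h^{1/\alpha}/(\alpha b)$ satisfies $\p_t\varrho+\p_y(\varrho u)=0$. So there is a function $m$ on $\RR\times[0,T_*)$ with $\p_ym=\varrho$ and $\p_tm=-\varrho u$. As $c\varrho=h^\kappa$, we have
\begin{equation}\label{eq:char2}
D_2m=0,\qquad D_3m=-D_1m=h^\kappa.
\end{equation}
Both $k$ and $m$ are constant along particle paths. With $F=k_0\circ m_0^{-1}$, it follows that
\begin{equation}\label{eq:k}
k=F(m),\qquad\p_yk=F'(m)\,\frac{h^{1/\alpha}}{\alpha b}.
\end{equation}

\subsection{Acoustic coordinates}

Define $C^1$ functions $r,s$ on $\RR\times[0,T_*)$ by $y=\eta(r,t)=\psi(s,t)$. They are the starting points of the 3-characteristic and the 1-characteristic through $(y,t)$. With $\eta_x$ evaluated at $(r,t)$ and $\psi_x$ at $(s,t)$, they satisfy
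\[
D_3r=0,\qquad D_3s=\frac{2c}{\psi_x}>0,\qquad D_1s=0,\qquad D_1r=-\frac{2c}{\eta_x}<0.
\]
Thus $r$ labels the 3-characteristics and $s$ increases strictly along each of them. It follows that $(y,t)\mapsto(r,s)$ is a $C^1$ diffeomorphism onto a subset $\Omega$ of $\{r\le s\}$, and that
\begin{equation}\label{eq:frame}
\p_r=t_rD_1,\qquad\p_s=t_sD_3,\qquad t_r=-\frac{\eta_x}{2c},\qquad t_s=\frac{\psi_x}{2c}.
\end{equation}
The initial line is the diagonal $r=s$. The backward 3-characteristic from $(r,s)$ is the segment ending at $(r,r)$, and the backward 1-characteristic is the segment ending at $(s,s)$. Consequently, if $(r,s)\in\Omega$, then the triangle $\{(r',s'):r\le r'\le s'\le s\}$ lies in $\Omega$, and $t\le t(r,s)$ on it. We use the same letter for a function of $(y,t)$ and for its expression in $(r,s)$.

In these coordinates, \eqref{eq:char1} and \eqref{eq:char2} become
\begin{equation}\label{eq:null}
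u_r=b\,h_r,\quad u_s=-b\,h_s,
\qquad\text{and}\qquad
-m_r=h^\kappa t_r,\quad-m_s=-h^\kappa t_s.
\end{equation}
The following lemma applies to both pairs of equations.

\begin{lemma}\label{lem:cross}
Let $f,g,a$ be $C^1$ functions on an open subset of $\RR^2$, with $a>0$, $f_r=a^2g_r$, and $f_s=-a^2g_s$. Then the derivatives $(ag_r)_s$ and $(ag_s)_r$ exist, and
\[
(ag_r)_s=-a_rg_s,\qquad(ag_s)_r=-a_sg_r.
\]
\end{lemma}

\begin{proof}
For $v\in C^1$ and $\chi\in C^1_c$ we have $\iint(v_r\chi_s-v_s\chi_r)=0$, as one sees by mollifying $v$ and integrating by parts. Given a test function $\varphi$, take $(v,\chi)=(f,\varphi/a)$ and then $(v,\chi)=(g,a\varphi)$. This gives
\[
\iint g_r(a\varphi_s-a_s\varphi)+g_s(a\varphi_r-a_r\varphi)=0,\qquad
\iint g_r(a\varphi_s+a_s\varphi)-g_s(a\varphi_r+a_r\varphi)=0.
\]
The sum and the difference of these equations are the two identities in weak form. A continuous function with a continuous weak partial derivative has that derivative classically.
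\end{proof}

\subsection{The two ODE systems}

Our unknowns are the weighted derivatives of $h$ and $t$,
\begin{equation}\label{eq:PMRN}
\begin{aligned}
P&=2b^{1/2}h_r=b^{-1/2}\eta_xq^w,&\qquad M&=-2h^{\kappa/2}t_r=h^{\kappa/2}\eta_x/c,\\
R&=-2b^{1/2}h_s=b^{-1/2}\psi_xq^z,& N&=2h^{\kappa/2}t_s=h^{\kappa/2}\psi_x/c.
\end{aligned}
\end{equation}
The second expression for each follows from \eqref{eq:char1} and \eqref{eq:frame}. Note that $M,N>0$, and that
\begin{equation}\label{eq:grad}
h_r=\tfrac12b^{-1/2}P,\qquad h_s=-\tfrac12b^{-1/2}R,\qquad m_r=\tfrac12h^{\kappa/2}M,\qquad m_s=\tfrac12h^{\kappa/2}N.
\end{equation}
By \eqref{eq:null}, Lemma~\ref{lem:cross} applies with $(f,g,a)=(u,h,b^{1/2})$ and with $(f,g,a)=(-m,t,h^{\kappa/2})$. It yields
\[
P_s=\frac{b_r}{2b}R,\qquad R_r=\frac{b_s}{2b}P,\qquad M_s=\frac{\kappa h_r}{2h}N,\qquad N_r=\frac{\kappa h_s}{2h}M.
\]
Substituting $b=e^{F(m)/(2\gamma)}$ and \eqref{eq:grad}, we arrive at
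\begin{align}
P_s&=AR\,M,& M_s&=BN\,P,\label{eq:fast}\\
R_r&=AP\,N,& N_r&=-BM\,R,\label{eq:slow}
\end{align}
where
\[
A=\frac{F'(m)h^{\kappa/2}}{8\gamma},\qquad B=\frac{\kappa}{4hb^{1/2}}.
\]
All four unknowns are continuous on $\Omega$, so these equations may be integrated up to the diagonal.

\section{Initial estimates}\label{sec:initial}

From here on we assume \eqref{eq:wbar} and \eqref{eq:data}, and we put $T_1=\min\{T_*,3\}$.

At $t=0$, the functions $\sigma_0$, $b_0$, $h_0$, and $m_0'$ are $\sim1$ and have derivatives of size $\OO(1)$. Moreover $\eta_x=\psi_x=1$ and $F'=(k_0'/m_0')\circ m_0^{-1}$. Therefore
\begin{equation}\label{eq:init}
\|F\|_{C^{1,\theta}}+\|R_0\|_{C^{0,\theta}}\lesssim\eps,\qquad
|P_0|+\|N_0\|_{C^{0,\theta}}\lesssim1,\qquad M_0=N_0\sim1.
\end{equation}

\begin{lemma}\label{lem:sup}
For $0\le t<T_1$ we have
\begin{gather}
w=w_0(r)+\OO(\eps),\qquad|z|+|k|+|\p_yk|\lesssim\eps,\qquad\sigma\sim1,\qquad s-r\lesssim1,\label{eq:sup0}\\
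|P|+M\lesssim1,\qquad|R|\lesssim\eps,\qquad N\sim1.\label{eq:sup1}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $\sigma\le2$ and $|R|\le1$ on $\TT\times[0,T]$, for some $T<T_1$. We work on this time interval.

By \eqref{eq:k} and \eqref{eq:init}, both $k$ and $\p_yk$ are $\OO(\eps)$. Integrating \eqref{eq:RV} along characteristics then gives $w=w_0(r)+\OO(\eps)$ and $z=\OO(\eps)$. Since $|\bar w_0|\le\frac12$, we get $\frac15\le\sigma\le1$. The wave speeds are thus bounded, so $s-r\lesssim1$. This proves \eqref{eq:sup0}, and shows that $b\sim h\sim B\sim1$ and $|A|\lesssim\eps$.

Because $M=-2h^{\kappa/2}t_r$ is positive, $\int_r^sM(r',s)\,dr'\lesssim t(r,s)\le3$. The second equation in \eqref{eq:slow} therefore gives
\begin{equation}\label{eq:N}
|N(r,s)-N_0(s)|\lesssim\sup|R|.
\end{equation}
In particular $N\lesssim1$. Now \eqref{eq:fast} is a linear system for $(P,M)$ with bounded coefficients, on an interval of bounded length. Hence $|P|+M\lesssim1$. The first equation in \eqref{eq:slow} gives $|R|\lesssim\eps$, and then \eqref{eq:N} gives $N\sim1$.

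The two assumptions have been improved to $\sigma\le1$ and $|R|\lesssim\eps$, and the improved bounds hold at $t=0$. Since $\sigma$ and $R$ are continuous and periodic in $y$, the assumptions hold for all $T<T_1$.
\end{proof}

We record two consequences. First, by \eqref{eq:PMRN},
\begin{equation}\label{eq:qz}
0<\eta_x\lesssim1,\qquad q^z=\frac{b^{1/2}h^{\kappa/2}}{c}\,\frac RN=\OO(\eps),\qquad\p_yz=\OO(\eps).
\end{equation}
Second, $\p_x(s\circ\eta)=\eta_x/\psi_x=M/N$ and $\p_t(s\circ\eta)=2h^{\kappa/2}/N$ are bounded, while $r\circ\eta=x$. Together with \eqref{eq:grad}, this shows that
\begin{equation}\label{eq:lip}
s\circ\eta,\ \ h\circ\eta,\ \ m\circ\eta\quad\text{are Lipschitz in $(x,t)$, with constant $\OO(1)$.}
\end{equation}
The same is then true of $b\circ\eta$ and $\sigma\circ\eta$.

\section{H\"older estimates}\label{sec:holder}

We use Gr\"onwall's inequality in the following form. Let $V'=GV$ and $\widetilde V'=\widetilde G\widetilde V$ be linear systems on an interval of length $\OO(1)$, with $|G|+|\widetilde V|\lesssim1$. Since $(V-\widetilde V)'=G(V-\widetilde V)+(G-\widetilde G)\widetilde V$, for any point $\tau$ of the interval we have
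\begin{equation}\label{eq:gronwall}
\sup|V-\widetilde V|\lesssim|V(\tau)-\widetilde V(\tau)|+\sup|G-\widetilde G|.
\end{equation}

\begin{proposition}\label{prop:holder}
For $0\le t<T_1$, the functions $q^z\circ\eta$, $\p_yk\circ\eta$, and $\p_yz\circ\eta$ have norm $\OO(\eps)$ in $C^{0,\theta}(\TT)$.
\end{proposition}

\begin{proof}
The bound for $\p_yk\circ\eta$ follows at once from \eqref{eq:k}, \eqref{eq:init}, and \eqref{eq:lip}. By \eqref{eq:q}, it remains to treat $q^z\circ\eta$. By \eqref{eq:qz} and \eqref{eq:lip}, it suffices to show that $\|V\circ\eta\|_{C^{0,\theta}}\lesssim1$, where $V=(R/\eps,N)$.

We write \eqref{eq:slow} as
\[
V_r=GV,\qquad G=\begin{pmatrix}0&AP/\eps\\-\eps BM&0\end{pmatrix}.
\]
Lemma~\ref{lem:sup} gives $|V|+|G|+|V_r|\lesssim1$, and \eqref{eq:init} gives $\|V_0\|_{C^{0,\theta}}\lesssim1$. The key point is that $h$, $m$, $P$, and $M$ all have bounded $s$-derivatives, by \eqref{eq:grad} and \eqref{eq:fast}. Since $F'/\eps$ is bounded in $C^{0,\theta}$, it follows that
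\begin{equation}\label{eq:G}
|G(r,s)-G(r,s')|\lesssim|s-s'|^\theta.
\end{equation}

Now take two points $(r,s)$ and $(r',s')$ at the same time $t$, with $0<\delta:=r'-r\le1$. Then $0<s'-s\lesssim\delta$ by \eqref{eq:lip}. We must show that $|V(r,s)-V(r',s')|\lesssim\delta^\theta$.

If $r'\ge s$, then $s-r\le\delta$ and $s'-r'\le s'-s\lesssim\delta$. The bound on $V_r$ gives $V(r,s)=V_0(s)+\OO(\delta)$ and $V(r',s')=V_0(s')+\OO(\delta)$, which is enough.

If $r'<s$, then the rectangle $[r',s]\times[s,s']$ lies in the backward triangle of $(r',s')$. We compare $V(\cdot,s)$ with $V(\cdot,s')$ on the interval $[r',s]$. At its right endpoint these functions take the values $V(s,s)=V_0(s)$ and $V(s,s')=V_0(s')+\OO(\delta)$, which differ by $\OO(\delta^\theta)$. Hence \eqref{eq:gronwall} and \eqref{eq:G} give $|V(r',s)-V(r',s')|\lesssim\delta^\theta$. Finally, $|V(r,s)-V(r',s)|\lesssim\delta$.
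\end{proof}

\section{Estimates along the 3-characteristic}\label{sec:fast}

In this section every function is composed with $\eta$ and viewed as a function of $(x,t)\in\TT\times[0,T_1)$. We write $f=\Os(\delta)$ if
\[
\sup_{x\in\TT}|f(x,t)|+[f(\cdot,t)]_{C^{0,\theta}([-1,1])}\lesssim\delta\qquad\text{for all }t<T_1.
\]
Such bounds can be multiplied, and they can be integrated in time. We have $\bar w_0'=\Os(1)$ by \eqref{eq:wbar}. By \eqref{eq:k}, \eqref{eq:lip}, and Proposition~\ref{prop:holder},
\begin{equation}\label{eq:coeff}
\sigma=\Os(1),\qquad b^{\pm1/2}=1+\Os(\eps),\qquad q^z,\ \p_yk,\ \p_yz=\Os(\eps).
\end{equation}

\begin{proposition}\label{prop:fast}
We have $W_x=\bar w_0'+\Os(\eps)$ and $\eta_{xt}=\Lambda\bar w_0'+\Os(\eps)$.
\end{proposition}

\begin{proof}
The following three identities hold:
\begin{align}
W_x&=b^{1/2}P+\tfrac1{2\gamma}\sigma\,\p_yk\;\eta_x,\label{eq:Wx}\\
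\p_t\eta_x&=\Lambda W_x+\tfrac{1-\alpha}2\,\p_yz\;\eta_x,\label{eq:etaxt}\\
\p_tP&=\tfrac{\alpha}{4\gamma}b^{-1/2}\sigma\,\p_yk\,q^z\;\eta_x.\label{eq:Pt}
\end{align}
The first comes from \eqref{eq:q} and \eqref{eq:PMRN}. The second is the $x$-derivative of $\eta_t=\lambda_3$. For the third, \eqref{eq:fast} and \eqref{eq:PMRN} give $\p_tP=P_s/t_s=2Ah^\kappa b^{-1/2}q^z\eta_x/h^{\kappa/2}$, and \eqref{eq:k} gives $2Ah^{\kappa/2}=\frac1{4\gamma}F'(m)h^\kappa=\frac{\alpha}{4\gamma}\sigma\p_yk$.

After \eqref{eq:Wx} is inserted in \eqref{eq:etaxt}, the pair $(\eta_x,P)$ solves a linear ODE in $t$, whose coefficients are $\Os(1)$ by \eqref{eq:coeff}. Its initial value is $(1,P_0)$, and $P_0=b_0^{-1/2}q_0^w=\bar w_0'+\Os(\eps)$ by \eqref{eq:data}. We already know that $\eta_x$ and $P$ are bounded. Applying \eqref{eq:gronwall} to two labels in $[-1,1]$, we find that they are $\Os(1)$.

It follows from \eqref{eq:Pt} that $\p_tP=\Os(\eps)$, so $P=\bar w_0'+\Os(\eps)$. The two claims now follow from \eqref{eq:Wx} and \eqref{eq:etaxt}.
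\end{proof}

\section{Proving the theorem}\label{sec:proof}

Recall that $\bar w_0'=-1+|x|^\theta$ on $[-1,1]$. For $t<T_1$, Proposition~\ref{prop:fast} gives
\begin{align}
\eta_x(x,t)&=1+t\bigl(\Lambda\bar w_0'(x)+\OO(\eps)\bigr)&&\text{for }x\in\TT,\label{eq:a}\\
\eta_x(x,t)&=\eta_x(0,t)+t\bigl(\Lambda+\OO(\eps)\bigr)|x|^\theta&&\text{for }|x|\le1,\label{eq:b}\\
W_x(x,t)&=W_x(0,t)+\bigl(1+\OO(\eps)\bigr)|x|^\theta&&\text{for }|x|\le1,\label{eq:c}
\end{align}
and $W_x(0,t)=-1+\OO(\eps)$. If $\Lambda t\le\frac12$ or $1\le|x|\le\pi$, then \eqref{eq:a} gives $\eta_x\ge\frac14$. Using \eqref{eq:b} in the remaining case, we obtain
\begin{equation}\label{eq:lower}
\eta_x(x,t)\ge\tfrac14\min\{1,|x|^\theta\}\qquad\text{for }|x|\le\pi.
\end{equation}

\subsection{The blowup time}

Since $\eta_x(0,t)=1-t(\Lambda+\OO(\eps))$ is positive for $t<T_1$, we have $T_1\le\Lambda^{-1}+\OO(\eps)<3$. Hence $T_1=T_*$.

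The function $\eta_x(0,t)$ decreases in $t$, by Proposition~\ref{prop:fast}. Suppose that its limit at $T_*$ were positive. Then $\eta_x$ would be bounded below by \eqref{eq:b} and \eqref{eq:lower}, and $\p_yw\circ\eta=W_x/\eta_x$ would be bounded. In view of \eqref{eq:sup0} and \eqref{eq:qz}, this contradicts the continuation criterion of \S~\ref{sec:LWP}. So $\eta_x(0,t)\to0$, which gives
\[
T_*=\Lambda^{-1}+\OO(\eps),\qquad\p_yw(\eta(0,t),t)=\frac{-1+\OO(\eps)}{\eta_x(0,t)}\to-\infty.
\]

The functions $\eta$, $W$, $\eta_x$, $P\circ\eta$, $h\circ\eta$, and $m\circ\eta$ have bounded time derivatives, so they converge uniformly as $t\to T_*$. By \eqref{eq:Wx} and \eqref{eq:k}, so does $W_x$. Thus $\eta(\cdot,T_*)$ and $W(\cdot,T_*)$ are $C^1$, and \eqref{eq:a}--\eqref{eq:lower} hold at $t=T_*$. By \eqref{eq:lower}, the map $(x,t)\mapsto(\eta(x,t),t)$ is a continuous bijection of the compact set $\TT\times[0,T_*]$, and hence a homeomorphism. Therefore $w$ extends continuously to $t=T_*$, and $w\sim1$ by \eqref{eq:sup0}. The functions $z$ and $k$ extend continuously too, because their first derivatives are bounded. This proves (i).

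\subsection{The profile}

Let $y_*=\eta(0,T_*)$. By \eqref{eq:sup0} we have $\eta_t(0,t)=\Lambda+\OO(\eps)$, so $y_*=1+\OO(\eps)$. By \eqref{eq:lower} and the inverse function theorem, $w(\cdot,T_*)$ is $C^1$ on $\TT\setminus\{y_*\}$.

Let $|x|\le1$ and $y=\eta(x,T_*)$. Integrating \eqref{eq:b} and \eqref{eq:c} from $0$ to $x$ at time $T_*$, we get
\begin{align*}
y-y_*&=\bigl(1+\OO(\eps)\bigr)\nu x|x|^\theta,\\
w(y,T_*)-w(y_*,T_*)&=-\bigl(1+\OO(\eps)\bigr)x+\bigl(1+\OO(\eps)\bigr)\nu x|x|^\theta.
\end{align*}
The first equation shows that the labels $|x|\le1$ cover the interval $|y-y_*|<\nu+\OO(\eps)$, and that
\[
x=\bigl(\nu^{-\nu}+\OO(\eps)\bigr)\sgn(y-y_*)|y-y_*|^\nu.
\]
Substituting into the second equation gives \eqref{eq:profile}. In particular, $w(\cdot,T_*)$ is not differentiable at $y_*$. This proves (ii).

\subsection{Regularity of $z$ and $k$}

Fix $t<T_*$, and let $y=\eta(x,t)$ and $y'=\eta(x',t)$. Suppose that $0<\delta:=x'-x\le1$. At least half of the interval $[x,x']$ lies at distance $\ge\delta/4$ from $2\pi\mathbb Z$, so \eqref{eq:lower} gives $y'-y\ge\delta^{1+\theta}/32$. Since $\eta$ is increasing in $x$, we conclude that $\min\{1,|x-x'|\}\lesssim|y-y'|^\nu$ for all $x,x'\in\RR$. For $f=\p_yz$ and for $f=\p_yk$, Proposition~\ref{prop:holder} now gives
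\[
|f(y,t)-f(y',t)|\lesssim\eps\min\{1,|x-x'|\}^\theta\lesssim\eps|y-y'|^{\theta\nu},\qquad\theta\nu=\tfrac1{\beta+1}.
\]
Together with \eqref{eq:sup0} and \eqref{eq:qz}, this is (iii) for $t<T_*$. The bound passes to $t=T_*$ by the Arzel\`a--Ascoli theorem. This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
To deduce Theorem~\ref{thm:short}, choose $\bar w_0\in C^{1,\theta}(\TT)$ and center the ball at $u_0=\sigma_0=\frac12(1+\bar w_0)$, $S_0=0$. Then \eqref{eq:data} holds with $2\eps$ in place of $\eps$. By (iii), $z(y,T_*)-z(y_*,T_*)=\OO(\eps)(y-y_*)$. The expansions of $u=\frac12(w+z)$ and $\sigma=\frac12(w-z)$ therefore follow from \eqref{eq:profile}, and that of $S=k$ follows from (iii). \qed

\begin{thebibliography}{99}

\bibitem{ACG}
J.~Anderson, S.~Chaturvedi, and C.~Graham,
\emph{Shock formation in 1D conservation laws I: Inviscid structure},
arXiv:2506.17148.

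\bibitem{BZ}
A.~Bressan and Y.~Zheng,
\emph{Conservative solutions to a nonlinear variational wave equation},
Comm. Math. Phys. \textbf{266} (2006), 471--497.

\bibitem{BDSV}
T.~Buckmaster, T.~D. Drivas, S.~Shkoller, and V.~Vicol,
\emph{Simultaneous development of shocks and cusps for 2D Euler with azimuthal symmetry from smooth data},
Ann. PDE \textbf{8} (2022), no.~2.

\bibitem{BI}
T.~Buckmaster and S.~Iyer,
\emph{Formation of unstable shocks for 2D isentropic compressible Euler},
Comm. Math. Phys. \textbf{389} (2022), 197--271.

\bibitem{CHS}
G.~Chen, Y.~Hu, and Y.~Shen,
\emph{Structurally stable singularities and Lipschitz stable optimal transport metrics for the compressible Euler equations},
arXiv:2609.13943.

\bibitem{CYZ}
G.~Chen, R.~Young, and Q.~Zhang,
\emph{Shock formation in the compressible Euler equations and related systems},
J. Hyperbolic Differ. Equ. \textbf{10} (2013); arXiv:1205.4995.

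\bibitem{CF}
R.~Courant and K.~O. Friedrichs,
\emph{Supersonic flow and shock waves},
Interscience, 1948.

\bibitem{Dafermos}
C.~M. Dafermos,
\emph{Hyperbolic conservation laws in continuum physics},
4th ed., Springer, 2016.

\bibitem{Douglis}
A.~Douglis,
\emph{Some existence theorems for hyperbolic systems of partial differential equations in two independent variables},
Comm. Pure Appl. Math. \textbf{5} (1952), 119--154.

\bibitem{HW}
P.~Hartman and A.~Wintner,
\emph{On hyperbolic partial differential equations},
Amer. J. Math. \textbf{74} (1952), 834--864.

\bibitem{John}
F.~John,
\emph{Formation of singularities in one-dimensional nonlinear wave propagation},
Comm. Pure Appl. Math. \textbf{27} (1974), 377--405.

\bibitem{Lax}
P.~D. Lax,
\emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations},
J. Math. Phys. \textbf{5} (1964), 611--613.

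\bibitem{Lebaud}
M.-P. Lebaud,
\emph{Description de la formation d'un choc dans le $p$-syst\`eme},
J. Math. Pures Appl. \textbf{73} (1994), 523--566.

\bibitem{Majda}
A.~Majda,
\emph{Compressible fluid flow and systems of conservation laws in several space variables},
Springer, 1984.

\bibitem{NRSV}
I.~Neal, C.~Rickard, S.~Shkoller, and V.~Vicol,
\emph{A new type of stable shock formation in gas dynamics},
Commun. Pure Appl. Anal. \textbf{23} (2024); arXiv:2303.16842.

\bibitem{NSV}
I.~Neal, S.~Shkoller, and V.~Vicol,
\emph{Gradient catastrophes and an infinite hierarchy of H\"older cusp-singularities for 1D Euler},
arXiv:2412.21040.

\end{thebibliography}

\end{document}
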